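\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}_p}
\newcommand{\Ep}{\mathbb{E}_p}
\newcommand{\tP}{\widetilde P}
\newcommand{\tE}{\widetilde E}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ca}{\textup{Cap}}
\newcommand{\va}{\textup{Var}}
\newcommand{\cov}{\textup{Cov}}
\newcommand{\Aut}{\textup{Aut}}
\newcommand{\dist}{\textup{dist}}
\newcommand{\diam}{\textup{diam}}
\newcommand{\cen}[1]{\langle #1 \rangle}

\begin{document}

\title[Fluctuations of unions of random walk and percolation]{Fluctuations of unions of random walk and percolation on vertex-transitive graphs}
\author{Claude}
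\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the total volume $U_n$ of the subcritical Bernoulli percolation clusters that an independent simple random walk meets in its first $n$ steps.
Okamura proved a law of large numbers for $U_n$ on vertex-transitive graphs and asked for central limit theorems on $\Z^d$, $d \ge 2$.
We determine the fluctuations of $U_n$ on every infinite vertex-transitive graph, throughout the subcritical phase.
On transient graphs we prove an almost sure invariance principle, annealed and quenched central limit theorems, and a law of the iterated logarithm.
The variance is of order $n$, except under cubic volume growth, where it is of order $n \log n$ with a constant given by the mean squared capacity of a cluster.
Under quadratic growth the limit is a multiple of the renormalized self-intersection local time of planar Brownian motion.
We also show that on every transient vertex-transitive graph the constant in the law of large numbers diverges at the critical point.
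\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Main Results}

Let a simple random walk run on an infinite graph $G$ which carries an independent Bernoulli bond percolation with parameter $p$.
Let $U_n$ be the total number of vertices in the open clusters that the walk has entered by time $n$.
For $p = 0$ this is the range $R_n$.
The process $\{U_n\}_n$ was introduced by Okamura \cite{O}.
His main theorem \cite[Theorem 1.3]{O} says that if $G$ is vertex-transitive and $p$ is subcritical, then
\begin{equation}\label{LLN}
\lim_{n \to \infty} \frac{U_n}{n} = c_p \quad \textup{a.s. and in $L^q$ for all $q < \infty$},
\end{equation}
with the constant $c_p$ recalled in \eqref{cp}.
He raised the problem of a central limit theorem, both on $\Z^d$, $d \ge 3$, and on $\Z^2$.
The obstacle he points out is that different pieces of the walk share one percolation configuration, so their contributions are dependent.
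The appendix of \cite{O} states limit laws, on $\Z^2$ and on $\Z^d$ with $d \ge 4$, for the average of $U_n$ over the percolation, where this dependence is absent.
For $U_n$ itself with $p > 0$, the only limit law we know of is the one on $\Z$ in \cite[Section 7]{O}.

In this paper we solve these problems on all vertex-transitive graphs, including those which are not Cayley graphs or are not unimodular.
On transient graphs we replace \eqref{LLN} by an almost sure approximation by Brownian motion, and obtain the exact rate of convergence in \eqref{LLN}, both almost surely and in $L^q$.
We also show that the range of $p$ in \eqref{LLN} cannot be enlarged.
On recurrent graphs we identify the non-Gaussian limits.

There are two main tools.
The first is a splicing of independent percolation configurations, under which $U_n$ is a sum of independent pieces up to small errors.
It suffices when the volume growth is at least quartic.
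The second is a second moment computation at a geometric time.
For quadratic and cubic growth it compares $U_n$ with the range of an auxiliary random walk on $\Z^d$, to which classical theorems apply.

\subsection{Framework and Notation}

Throughout, $G$ is an infinite, connected, locally finite, vertex-transitive simple graph, with vertex set $V$, degree $\Delta$, graph distance $\dist$, balls $B(x,r)$ and a fixed vertex $o$.
The simple random walk $(S_n)_n$ from $x$ has law $P^x$ and expectation $E^x$.
We write $S[m,n] = \{S_m, \dots, S_n\}$ and
\[ H_A = \inf\{n \ge 0 : S_n \in A\}, \qquad T_A = \inf\{n \ge 1 : S_n \in A\}. \]
The capacity of a finite set is $\ca(A) = \sum_{x \in A} P^x(T_A = \infty)$.

The percolation configuration $\omega$ has law $\Pp$ and expectation $\Ep$, and $C_x = C_x(\omega)$ is the vertex set of the open cluster of $x$.
Put
\[ \cC_\omega(A) = \bigcup_{x \in A} C_x(\omega), \qquad U_n = |\cC_\omega(S[0,n])|, \qquad R_n = |S[0,n]|. \]
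Let $p_T = \inf\{p : \Ep|C_o| = \infty\}$.
By \cite[Theorems 2 and 3]{AV}, $p_T$ is also the threshold for the existence of an infinite cluster, and $|C_o|$ has an exponential tail for $p < p_T$.
{\it Except in Theorem \ref{crit} and its proof, $p \in [0,p_T)$ is fixed.}
Let
\begin{equation}\label{cp}
c_p = \Ep\left[|C_o| P^o(T_{C_o} = \infty)\right], \qquad m_p = \Ep\left[\ca(C_o)^2\right].
\end{equation}

Let $\tP^x = P^x \otimes \Pp$, with expectation $\tE^x$.
Limit theorems refer to $\tP^o$ unless we say otherwise.
We write
\[ \cen{X} = X - \tE^o[X], \qquad \|X\|_q = \sup_{x \in V} \tE^x[|X|^q]^{1/q}. \]
The supremum plays no role for functionals, such as $U_n$, which are invariant under the automorphism group $\Aut(G)$.
The letter $q$ denotes an arbitrary positive integer.
The notation $f \lesssim g$ means $f \le Cg$, and $f \simeq g$ means $f \lesssim g \lesssim f$.
Constants may depend on $G$, $p$ and $q$.
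The letter $W$ denotes a standard one-dimensional Brownian motion.

We use the following standard facts; see \cite[Sections 5 and 14]{W}.
Either $|B(o,r)| \simeq r^d$ for a positive integer $d$, or $|B(o,r)|$ grows faster than every power of $r$, and then we put $d = \infty$.
We call $d$ the {\it dimension} of $G$.
For every finite $D \le d$,
\begin{equation}\label{hk}
\sup_{x,y} P^x(S_k = y) \lesssim (1+k)^{-D/2},
\end{equation}
with a constant depending on $D$.
If $d < \infty$, then $P^o(S_{2k} = o) \simeq (1+k)^{-d/2}$ and the Gaussian upper bound holds.
In particular $G$ is transient exactly when $d \ge 3$, and then $c_p \ge c_0 > 0$.
If $d < \infty$, then $G$ is amenable and hence unimodular \cite[Section 8.2]{LP}: every $f : V^2 \to [0,\infty]$ invariant under the diagonal action of $\Aut(G)$ satisfies
\begin{equation}\label{mtp}
\sum_{x} f(o,x) = \sum_x f(x,o).
\end{equation}

For $d \le 3$ our limits involve a constant $v_G \in (0,\infty)$ which does not depend on $p$.
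It is defined in \eqref{vG}.
For the nearest-neighbor lattice $\Z^d$ it equals $d^{-d/2}$.

\subsection{Results for transient graphs}

\begin{Thm}[Invariance principle]\label{main}
Let $G$ be transient and $p < p_T$.
Put $a_n = n$ if $4 \le d \le \infty$, and $a_n = n \log n$ if $d = 3$.
There is $\sigma_p \in (0,\infty)$ with the following properties.\\
(i) For every $\epsilon > 0$ there is a Brownian motion $W$, on an extension of the probability space, such that almost surely
\[ U_n = c_p n + \sigma_p W(a_n) + \begin{cases} O(n^{1/4+\epsilon}), & d \ge 4, \\ O(\sqrt{n} (\log n)^{15/32}), & d = 3. \end{cases} \]
(ii) $(U_n - c_p n)/\sqrt{a_n}$ converges to $N(0,\sigma_p^2)$ in law and with all moments.
In particular $\va(U_n) \sim \sigma_p^2 a_n$.\\
(iii) For $\Pp$-almost every $\omega$, the same convergence in law holds under $P^o$.\\
(iv) For both choices of sign,
\[ \limsup_{n \to \infty} \frac{\pm (U_n - c_p n)}{\sqrt{2 a_n \log\log n}} = \sigma_p \quad \textup{a.s.} \]
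(v) If $d \ge 4$, then $\sigma_p^2 \ge 2c_p^2/(\Delta^2 - 1)$.
If $d = 3$, then $\sigma_p = m_p/(\sqrt{2}\, \pi v_G)$.
\end{Thm}

For example, on $\Z^3$,
\[ \va(U_n) \sim \frac{27}{2\pi^2} \left(\Ep\left[\ca(C_o)^2\right]\right)^2 n \log n. \]

For $p = 0$ and $G = \Z^d$, the central limit theorem is due to Jain--Orey \cite{JO} and Jain--Pruitt \cite{JP71}.
The almost sure invariance principle is due to Hamana \cite{H} for $d \ge 4$ (see also Cygan--Sandri\'c--\v{S}ebek \cite{CSS}), and to Bass--Kumagai \cite{BK} for $d = 3$.
The last result is an input to our proof, and the exponent $15/32$ is inherited from it.
We do not claim that the error terms in (i) are optimal.
Beyond lattices, central limit theorems were proved by Gilch \cite{Gi} for the range on free products, and by Mrazovi\'c--Sandri\'c--\v{S}ebek \cite{MSS} for the capacity of the range on groups.

The case $d = 3$ comes with a pathwise statement.
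To leading order, the percolation multiplies the fluctuation of the range by a constant.

\begin{Thm}[Comparison with the range]\label{comp}
Let $d = 3$ and $p < p_T$.
Then
\[ U_n - c_p n - \frac{m_p}{c_0^2} (R_n - c_0 n) \]
is $O(\sqrt n)$ in every $L^q$, and is almost surely $o(\sqrt n (\log n)^\epsilon)$ for every $\epsilon > 0$.
\end{Thm}

A squared capacity also governs the fluctuations of the three-dimensional Wiener sausage; see Le Gall \cite{Le88}.

The next result extends \eqref{LLN} to the remaining values of $p$.

\begin{Thm}[Divergence of $c_p$]\label{crit}
If $G$ is transient, then $c_p \to \infty$ as $p \uparrow p_T$.
Consequently $U_n/n \to \infty$ almost surely for every $p \ge p_T$.
\end{Thm}

The divergence was shown in \cite[Theorem 1.4 (iii)]{O} for $\Z^d$, $d \ge 11$.

\subsection{Results for recurrent graphs}

Let $\gamma$ be the renormalized self-intersection local time of a standard planar Brownian motion on $\{0 \le s < t \le 1\}$; see \cite{Le86}.

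\begin{Thm}[Non-Gaussian limits]\label{rec}
Let $p < p_T$.\\
(i) If $d = 2$, then, in law and with all moments,
\[ \frac{(\log n)^2}{n} \cen{U_n} \to -4\pi^2 v_G\, \gamma. \]
Moreover $\va(U_n - R_n) = o(n^2/(\log n)^4)$.\\
(ii) If $d = 1$, then $U_n/\sqrt n \to v_G (\max_{[0,1]} W - \min_{[0,1]} W)$ in law and with all moments.
\end{Thm}

On $\Z^2$ the limit in (i) is $-2\pi^2\gamma$.
For $p = 0$ this is Le Gall's theorem \cite{Le86}, which we use.
For $p > 0$, the bound $\va(U_n) = O(n^2/(\log n)^4)$ on $\Z^2$ and assertion (ii) on $\Z$, in law, are in \cite{O}.

\subsection{Organization of paper}

Section 2 introduces the splicing and gives moment bounds.
Section 3 proves Theorem \ref{main} for $d \ge 4$.
Section 4 compares $U_n$ with a range on $\Z^d$.
This comparison gives Theorem \ref{comp} and the rest of Theorem \ref{main} in Section 5, and Theorem \ref{rec} in Section 6.
Theorem \ref{crit} is proved in Section 7.


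\section{Almost additivity}

In this section we split $U_{n+m}$ into two independent terms and an error, and bound all moments of the error.

For $\lambda \in (0,1/2]$ put $s = 1-\lambda$, and let $\zeta$ be an independent time with $P(\zeta \ge k) = s^k$, $k \ge 0$.
Suppressing $\lambda$ from the notation, we write
\[ g(x,y) = \sum_{k \ge 0} s^k P^x(S_k = y), \qquad \kappa = \frac{1}{g(o,o)} \le 1. \]
The kernel $g$ is symmetric, $\sum_y g(x,y) = 1/\lambda$, and $\kappa g(x,y) = P^x(H_y \le \zeta)$.
Therefore
\begin{equation}\label{hit}
P^o(H_x \le n) \le 3 \kappa g(o,x) \quad \textup{for } \lambda = 1/(n+1).
\end{equation}
By the strong Markov property,
\begin{equation}\label{perm}
u_n(x_1, \dots, x_q) := P^o(x_1, \dots, x_q \in S[0,n]) \le \sum_{\tau} \prod_{i=1}^q P^{x_{\tau(i-1)}}(H_{x_{\tau(i)}} \le n),
\end{equation}
where $\tau$ runs over the permutations of $\{1,\dots,q\}$ and $x_{\tau(0)} = o$.

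For the rest of the section let $d \ge 2$, and for $n \ge 1$ put
\[ b_n = \frac{n}{(\log (n+1))^2} \ \ (d = 2), \qquad b_n = \sqrt n \ \ (d = 3), \qquad b_n = \log(n+1) \ \ (d \ge 4). \]
We have $\sum_x g(o,x)^2 = \sum_k (k+1) s^k P^o(S_k = o)$, and $\kappa \simeq 1/\log(1/\lambda)$ if $d = 2$.
So \eqref{hk} and \eqref{hit} give $\sum_x P^o(H_x \le n)^2 \lesssim b_n$, and \eqref{perm} gives
\begin{equation}\label{l2}
\sum_{\mathbf{x} \in V^q} u_n(\mathbf{x})^2 \lesssim b_n^q.
\end{equation}

For a random kernel $\phi : V^2 \to [0,\infty)$ write $\phi(A,B) = \sum_{x \in A, y \in B} \phi(x,y)$.
We call $\phi$ {\it admissible} if its law is invariant under $\Aut(G)$ and both $\phi(o,V)$ and $\phi(V,o)$ have all moments.

\begin{Lem}\label{inter}
Let $S$ and $S'$ be simple random walks from $o$ and $\phi$ an admissible kernel, all independent.
Then, with constants depending also on the law of $\phi$,
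\[ \|\phi(S'[0,n], S[0,m])\|_q + \|\phi(S[0,n], S[n,n+m])\|_q \lesssim \sqrt{b_n b_m}. \]
\end{Lem}

\begin{proof}
The $q$-th moment of the first variable is $\sum_{\mathbf{x},\mathbf{y}} u_n(\mathbf{x}) k(\mathbf{x},\mathbf{y}) u_m(\mathbf{y})$, where $k(\mathbf{x},\mathbf{y}) = E\prod_i \phi(x_i,y_i)$.
By H\"older's inequality, the row sums of $k$ are at most $E[\phi(o,V)^q]$ and the column sums are at most $E[\phi(V,o)^q]$.
Hence $k$ is bounded on $\ell^2(V^q)$, and \eqref{l2} gives the first bound.

Suppose that $d < \infty$.
Apply \eqref{mtp} to
\[ f(x,y) = E^x\left[\phi(S[0,n], S[n,n+m])^q ; S_n = y\right], \]
where the expectation includes $\phi$.
Reversing the first $n$ steps shows that $\sum_x f(x,o)$ is the moment just estimated.
This gives the second bound.

Suppose that $d = \infty$.
By \eqref{hk} with $D = 6q$, for $i \le j$,
\[ E[\phi(S_i,S_j)^q] \lesssim (1+j-i)^{-3q} \sum_y E[\phi(o,y)^q] \lesssim (1+j-i)^{-3q}. \]
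The second norm is thus at most a constant times $\sum_{i \le n \le j} (1+j-i)^{-3} \lesssim 1$.
\end{proof}

Given two configurations $\omega', \omega''$ and a finite set $A$, let $\omega' *_A \omega''$ be the configuration equal to $\omega'$ on the edges with an endpoint in $\cC_{\omega'}(A)$, and to $\omega''$ on the other edges.
Part (i) below is the usual Markov property of cluster exploration.

\begin{Lem}[Splicing]\label{splice}
Let $\omega', \omega''$ be independent with law $\Pp$, and let $\omega = \omega' *_A \omega''$.\\
(i) The law of $\omega$ is $\Pp$, and $C_x(\omega) = C_x(\omega')$ for $x \in A$.\\
(ii) The kernel $\phi(x,y) = |C_y(\omega'')| \, 1\{C_x(\omega') \cap C_y(\omega'') \ne \emptyset\}$ is admissible, and for every finite $B$,
\[ 0 \le |\cC_{\omega'}(A)| + |\cC_{\omega''}(B)| - |\cC_\omega(A \cup B)| \le \phi(A,B). \]
\end{Lem}

\begin{proof}
(i) The event $\{\cC_{\omega'}(A) = F\}$ depends only on the edges touching $F$.
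Given this event and the states of these edges, the remaining edges are Bernoulli in both $\omega'$ and $\omega''$.
So $\omega$ and $\omega'$ have the same law.
They agree on all edges touching $\cC_{\omega'}(A)$, which gives the second claim.

(ii) The edges leaving $F = \cC_{\omega'}(A)$ are closed in $\omega$.
Hence $\cC_\omega(A \cup B) \setminus F$ consists of the vertices joined to $B$ by an $\omega''$-open path avoiding $F$.
This set lies in $\cC_{\omega''}(B)$, and it contains every $C_y(\omega'')$, $y \in B$, that is disjoint from $F$.
The inequalities follow.
Finally,
\[ \phi(o,V) \le \sum_{w \in C_o(\omega')} |C_w(\omega'')|^2, \qquad \phi(V,o) \le |C_o(\omega'')| \sum_{w \in C_o(\omega'')} |C_w(\omega')|. \]
Conditioning on one configuration and using Minkowski's inequality, we see that both sums have all moments.
\end{proof}

\begin{Def}\label{aa}
Let $X_n = X_n(S_0, \dots, S_n; \omega)$, $n \ge 0$, be functionals with $\|X_n\|_q < \infty$ for all $q$.
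For $n, m \ge 1$, take independent $S, \omega', \omega''$ and put $\omega = \omega' *_{S[0,n]} \omega''$.
By Lemma \ref{splice}, $\omega$ has law $\Pp$ and is independent of $S$.
Evaluate $X_n$ and $X_{n+m}$ at $(S,\omega)$, and let $X'_m = X_m(S_n, \dots, S_{n+m}; \omega'')$.
We call $X$ {\it almost additive} if $X_n$ does not depend on $\omega''$ and, for all $q$,
\[ \|X_{n+m} - X_n - X'_m\|_q \lesssim \sqrt{b_n b_m}. \]
\end{Def}

Almost additive processes form a vector space.
By Lemmas \ref{inter} and \ref{splice} it contains $U_n$, and hence $\cen{U_n}$ and $U_n - c_p n$.
By transitivity, $U'_m$ is a copy of $U_m$ independent of $U_n$.
Every almost additive process satisfies
\begin{equation}\label{incr}
\|X_{n+m} - X_n\|_q \le \|X_m\|_q + O(\sqrt{b_n b_m}).
\end{equation}

\begin{Lem}\label{boot}
Let $X$ be almost additive, and let $r_n > 0$ be regularly varying of index at least $1/2$, with $b_n \lesssim r_n$.
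If $\|X_n\|_2 \lesssim r_n$, then $\|X_n\|_q \lesssim r_n$ for all $q$.
\end{Lem}

\begin{proof}
We use induction on $q \ge 3$.
Let $n' = \lfloor n/2 \rfloor$ and $n'' = n - n'$.
By the Markov property at time $n'$, for $0 < j < q$ and any starting point,
\[ E\left[|X_{n'}|^j |X'_{n''}|^{q-j}\right] \le \|X_{n'}\|_j^j \, \|X_{n''}\|_{q-j}^{q-j} \lesssim r_n^q. \]
Expanding $(|X_{n'}| + |X'_{n''}|)^q$, we get
\[ \|X_n\|_q \le 2^{1/q} \max\{\|X_{n'}\|_q, \|X_{n''}\|_q\} + O(r_n). \]
Since $\limsup_n 2^{1/q} \max\{r_{n'}, r_{n''}\}/r_n < 1$, the ratio $\|X_n\|_q/r_n$ is bounded.
\end{proof}

\begin{Lem}\label{mom}
(i) $\|\cen{U_n}\|_q \lesssim \sqrt n$ if $d \ge 4$, and $\|\cen{U_n}\|_q \lesssim b_n$ if $d = 2$.\\
(ii) $0 \le \tE^o[U_n] - c_p n \lesssim b_n$ if $d \ge 3$.
\end{Lem}

\begin{proof}
(i) Let $M_l = \max_{n \le 2^l} \|\cen{U_n}\|_2$.
Independence of the two halves gives $M_{l+1} \le \sqrt 2 M_l + O(b_{2^l})$.
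This yields the bounds for $q = 2$, and Lemma \ref{boot} gives the others.

(ii) We have $0 \le \tE^o[U_n]/n - \tE^o[U_{2n}]/(2n) \lesssim b_n/n$.
Sum this along $n, 2n, 4n, \dots$ and use \eqref{LLN}.
\end{proof}


\section{Graphs of dimension at least four}

Here we prove Theorem \ref{main} for $4 \le d \le \infty$.
Repeated splicing gives a version of the whole process $\{U_n\}_n$ with a dyadic decomposition of the type used by Le Gall \cite{Le86} for the range.
Once it is available, we can follow the blocking strategy of \cite{H, BK, CSS}.
We often use the following fact:
\begin{equation}\label{BC}
\textup{if } \|Y_n\|_q \lesssim r_n, \textup{ then } Y_n = o(r_n n^{2/q}) \textup{ a.s.}
\end{equation}
It holds because $\sum_n n^{-2} |Y_n/r_n|^q$ has finite mean.

A {\it dyadic interval} is an interval $I = [j2^l, (j+1)2^l]$ with integers $j, l \ge 0$.
Its length is $|I|$, its left and right halves are $I'$ and $I''$, and $S(I) = \{S_i : i \in I\}$.
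Attach to the unit intervals independent configurations $\omega_I$ with law $\Pp$, independent of $S$.
For longer intervals define recursively
\[ \omega_I = \omega_{I'} *_{S(I')} \omega_{I''}. \]
Given $S$, the configurations of non-overlapping intervals are independent with law $\Pp$.
By Lemma \ref{splice} (i), $|\cC_{\omega_{[0,2^l]}}(S[0,n])|$ is the same for all $l$ with $2^l \ge n$.
We take this number as $U_n$.
Then $(S, \{U_n\}_n)$ has the correct law.

Let $\xi_I = |\cC_{\omega_I}(S(I))|$.
For $|I| \ge 2$ let
\[ D_I = \xi_{I'} + \xi_{I''} - \xi_I, \qquad \Phi_I = \phi(S(I'), S(I'')), \]
where $\phi$ is the kernel of Lemma \ref{splice} for the pair $(\omega_{I'}, \omega_{I''})$.
This pair is independent of $S$, so
\begin{equation}\label{DI}
0 \le D_I \le \Phi_I, \qquad \|\Phi_I\|_q \lesssim \log |I|.
\end{equation}
The variables $\xi_I$ and $D_I$ are $\Aut(G)$-invariant functions of $(S_i)_{i \in I}$ and of the configurations of the unit intervals in $I$.
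By the Markov property and transitivity, those attached to non-overlapping intervals are independent.
Also $\xi_I$ has the law of $U_{|I|}$.

Let $s_l = \va(U_{2^l})^{1/2}$.
By \eqref{DI}, $|s_{l+1} - \sqrt 2 s_l| \lesssim l+1$.
Therefore $\sigma_p := \lim_l 2^{-l/2} s_l$ exists in $[0,\infty)$, and
\begin{equation}\label{sd}
|s_l - 2^{l/2} \sigma_p| \lesssim l+1.
\end{equation}

Divide $[0,\infty)$ into consecutive {\it blocks} $J_j = [t_{j-1}, t_j]$, $j \ge 1$, as follows.
The first is $[0,1]$, and each $[2^k, 2^{k+1}]$, $k \ge 0$, is cut into dyadic intervals of length $2^{\lfloor k/2 \rfloor}$.
Then $t_j \simeq j^2$ and $|J_j| \simeq j$.

\begin{Lem}\label{blocks}
$\left\| \cen{U_{t_j}} - \sum_{i \le j} \cen{\xi_{J_i}} \right\|_q \lesssim \sqrt j \, (\log(j+1))^2$.
\end{Lem}

\begin{proof}
For a dyadic interval $I = [a,b]$ and an integer $t \in (a,b]$, put $\xi_I(t) = |\cC_{\omega_I}(S[a,t])|$, so that $\xi_I(b) = \xi_I$.
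Let $t < b$.
By Lemma \ref{splice}, $\xi_I(t) = \xi_{I'}(t)$ if $t \in I'$, and otherwise
\[ |\xi_I(t) - \xi_{I'} - \xi_{I''}(t)| \le \Phi_I. \]
Iterate this for $t = t_j$, starting from the smallest $[0,2^l]$ containing $t_j$.
We find that $U_{t_j}$ is the sum of $\xi_I$ over the maximal dyadic intervals $I \subset [0,t_j]$, up to an error bounded by a sum of at most $l$ of the variables $\Phi_I$.
By \eqref{DI} this error has norm $O(l^2)$.

Each maximal interval is a union of blocks.
Halve it repeatedly, using $\xi_I = \xi_{I'} + \xi_{I''} - D_I$, until only blocks remain.
In total this produces fewer than $j$ terms $D_I$, with at most $l$ different lengths.
Those of one length are independent.
By the Marcinkiewicz--Zygmund inequality and \eqref{DI}, their centered sum has norm $O(l\sqrt j)$.
Since $l \lesssim \log(j+1)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i), (ii) and (iv) for $d \ge 4$]
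We use Sakhanenko's theorem \cite{Sa}.
For $q > 2$, independent centered variables $Y_1, \dots, Y_k$ can be coupled with independent centered normal variables $Y'_1, \dots, Y'_k$ of the same variances so that
\[ E \max_{j \le k} \Big| \sum_{i \le j} (Y_i - Y'_i) \Big|^q \le C_q \sum_{i \le k} E|Y_i|^q, \]
with $C_q$ depending only on $q$.
Apply it independently to the groups $\{\cen{\xi_{J_i}} : 2^k \le i < 2^{k+1}\}$.
By Lemma \ref{mom}, $\|\cen{\xi_{J_i}}\|_q \lesssim \sqrt i$.
On an extension of the probability space we thus obtain independent standard normal variables $N_i$ with
\[ \Big\| \sum_{i \le j} \left( \cen{\xi_{J_i}} - \va(\xi_{J_i})^{1/2} N_i \right) \Big\|_q \lesssim j^{1/2 + 1/q}. \]
Choose a Brownian motion with $W(t_i) - W(t_{i-1}) = |J_i|^{1/2} N_i$.
By \eqref{sd}, the normal variable $\sum_{i \le j} \va(\xi_{J_i})^{1/2} N_i - \sigma_p W(t_j)$ has variance $O(j (\log (j+1))^2)$.
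With Lemma \ref{blocks}, this gives
\[ \|\cen{U_{t_j}} - \sigma_p W(t_j)\|_q \lesssim j^{1/2+1/q}. \]
If $t_j \le n < t_{j+1}$, then \eqref{incr} and Lemma \ref{mom} give $\|\cen{U_n} - \cen{U_{t_j}}\|_q \lesssim \sqrt j$.
The same bound holds for $W(n) - W(t_j)$.
Using Lemma \ref{mom} (ii), we conclude that
\[ \|U_n - c_p n - \sigma_p W(n)\|_q \lesssim n^{1/4 + 1/q}. \]
Taking $q > 3/\epsilon$, we get (i) from \eqref{BC}.
The standard transfer theorem for couplings places $W$ on an extension of the original space.

Assertion (iv) and the convergence in law in (ii) follow from (i).
The moments converge by Lemma \ref{mom}.
\end{proof}

To see that $\sigma_p > 0$ we use the time that the walk wastes in backtracking.
This idea is used for other functionals by Asselah--Schapira \cite{AS} and Asselah--Schapira--Sousi \cite{ASS}.

\begin{proof}[Proof of Theorem \ref{main} (v) for $d \ge 4$]
The pairs $(S_{2k+1}, S_{2k+2})$, $k \ge 0$, form a Markov chain whose holding probability is $r = \Delta^{-2}$ at every state.
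Its holding times are therefore i.i.d.\ geometric, with mean $1/(1-r)$ and variance $r/(1-r)^2$, and independent of its jump chain.
Let $k_j$ be the time of its $j$-th jump and $n_j = 2k_j + 2$.
The jump chain determines the set $S[0,n_j]$.
Hence $U_{n_j}$ is independent of $n_j$, and
\[ \left| \tE^o \exp\left( \mathrm{i} (U_{n_j} - c_p n_j)/\sqrt j \right) \right| \le \left| \tE^o \exp\left( \mathrm{i} c_p n_j/\sqrt j \right) \right|. \]
Since $n_j/j \to 2/(1-r)$ a.s., we have $W(n_j) - W(2j/(1-r)) = o(\sqrt j)$ in probability.
So by (i) the left side tends to $\exp(-\sigma_p^2/(1-r))$.
By the central limit theorem the right side tends to $\exp(-2c_p^2 r/(1-r)^2)$.
Thus $\sigma_p^2 \ge 2c_p^2 r/(1-r) = 2c_p^2/(\Delta^2-1)$.
\end{proof}

For the quenched statement we use two walks in one environment, as in Bolthausen--Sznitman \cite{BS}.

\begin{proof}[Proof of Theorem \ref{main} (iii) for $d \ge 4$]
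Let $\widehat U_n = (U_n - c_p n)/\sqrt n$.
For a bounded Lipschitz function $f$, put $\Psi_n(\omega) = E^o[f(\widehat U_n)]$.
Let $A$ and $B$ be the traces up to time $n$ of two independent walks from $o$, and let $\omega = \omega' *_A \omega''$.
Then $\omega$ is independent of both walks, $|\cC_\omega(A)| = |\cC_{\omega'}(A)|$, and by Lemma \ref{splice},
\[ \big| |\cC_\omega(B)| - |\cC_{\omega''}(B)| \big| \le \phi(A,B) + |\cC_\omega(A) \cap \cC_\omega(B)|. \]
The last term is at most $\phi_0(A,B)$ for the admissible kernel $\phi_0(x,y) = |C_x(\omega)| 1\{y \in C_x(\omega)\}$.
By Lemma \ref{inter} the right side has mean $O(b_n)$.
As $|\cC_{\omega'}(A)|$ and $|\cC_{\omega''}(B)|$ are independent copies of $U_n$, we get
\[ \Ep[\Psi_n^2] - \Ep[\Psi_n]^2 = O(b_n/\sqrt n). \]
This is summable along $n = k^3$.
By (ii), $\Psi_{k^3}$ converges $\Pp$-a.s.\ to the integral of $f$ against $N(0,\sigma_p^2)$.
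Using countably many $f$, we obtain (iii) along the cubes.

For $k^3 \le n < (k+1)^3$, \eqref{incr} and Lemma \ref{mom} give $\|\widehat U_n - \widehat U_{k^3}\|_q \lesssim n^{-1/6}$.
By \eqref{BC} this difference tends to zero $\tP^o$-a.s., and Fubini's theorem completes the proof.
\end{proof}


\section{Comparison with a range on $\Z^d$}

In this section $d \le 3$.
We first construct the auxiliary walk, and then compare its range with $U_n$.

\subsection{The auxiliary walk}

By Trofimov's theorem \cite{T}, in the form of \cite[Theorem 2.1 and Remark 2.2]{TT}, $\Aut(G)$ preserves a partition of $V$ into finite classes with the following property.
The group induced on the classes is finitely generated, virtually nilpotent, roughly isometric to $G$, and has finite stabilizers.
Its growth degree is $d \le 3$, so by the Bass--Guivarc'h formula it has a subgroup of finite index isomorphic to $\Z^d$.
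This subgroup acts freely on the classes, with finitely many orbits.

Let $\Gamma \subset \Aut(G)$ be its preimage and $\chi : \Gamma \to \Z^d$ the projection.
Let $F_0 \ni o$ be a union of classes, one from each orbit.
Its translates form a partition $(F_z)_{z \in \Z^d}$ of $V$ with $\varphi F_z = F_{z + \chi(\varphi)}$ for $\varphi \in \Gamma$.
If $f$ is a $\Gamma$-invariant function on $V^2$, then its sums over $F_0 \times F_z$ and $F_{-z} \times F_0$ agree.
Hence
\begin{equation}\label{mtp2}
\sum_{x \in F_0} \sum_{y \in V} f(x,y) = \sum_{y \in F_0} \sum_{x \in V} f(x,y)
\end{equation}
whenever one side converges absolutely.

Put $M = \Gamma o$, $K_z = M \cap F_z$ and $\mu = |K_0|/|F_0|$.
Then $\varphi K_z = K_{z + \chi(\varphi)}$, and $\ker\chi$ acts transitively on each $K_z$.
Under $P^o$, let $Z_0 = 0$, and let $Z_j$ be the index $z$ of the set $K_z$ occupied at the $j$-th return to $M$.
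Since $\Gamma$ is transitive on $M$, the process $Z$ is a random walk on $\Z^d$.
It is irreducible because $G$ is connected.
It is symmetric by reversibility, since
\[ |K_0| \, P^o(Z_1 = z) = \sum_{x \in K_0, y \in K_z} P^x(S_{T_M} = y). \]
Its steps have an exponential tail, because $T_M$ has one and a step of $S$ changes the index of $F_z$ by a bounded amount.
Let $\Sigma$ be the covariance matrix of $Z_1$, and define
\begin{equation}\label{vG}
v_G = |F_0| \sqrt{\det(\mu\Sigma)}.
\end{equation}
Our theorems for $p = 0$ show that $v_G$ does not depend on the choices made.

Let $\cR_j = |\{Z_0, \dots, Z_j\}|$.
We use the following known results.
For the constants in this form, see \cite[Chapter 5]{C}.

\begin{Thm}\label{known}
Let $Z$ be a symmetric irreducible random walk on $\Z^d$ whose steps have all moments and covariance $\Sigma$.\\
(i) (\cite{JP72}) If $d = 1$, then $\cR_j/\sqrt j \to \sqrt\Sigma \, (\max_{[0,1]} W - \min_{[0,1]} W)$ in law.\\
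(ii) (\cite{Le86}) If $d = 2$, then $j^{-1} (\log j)^2 \cen{\cR_j} \to -4\pi^2 \sqrt{\det\Sigma} \, \gamma$ in law.\\
(iii) (\cite{JP71, BK}) If $d = 3$, then $\va(\cR_j) \sim \sigma_Z^2 \, j \log j$, where $\sigma_Z^2 = \theta^4/(2\pi^2 \det\Sigma)$ and $\theta$ is the probability that $Z$ never returns to $0$.
On an extension of the probability space,
\[ \cen{\cR_j} = \sigma_Z W(j \log j) + O(\sqrt j (\log j)^{15/32}) \quad \textup{a.s.} \]
\end{Thm}

For $x \in F_z$ write $K(x) = K_z$, and put
\[ \rho_n = \sum_{x \in V} 1\{H_{K(x)} \le n\}, \qquad N_n = \sum_{k=1}^n 1_M(S_k). \]
The $\Gamma$-orbit of $S_k$ is a finite irreducible Markov chain.
By \eqref{mtp2}, its stationary law gives mass $|O \cap F_0|/|F_0|$ to an orbit $O$.
Solving the Poisson equation for this chain, we can write $N_n - \mu n$ as a martingale with bounded increments plus a bounded term.
Thus
\begin{equation}\label{clock}
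\Big\| \max_{k \le n} |N_k - \mu k| \Big\|_q \lesssim \sqrt n.
\end{equation}
Under $P^o$ we have $\rho_n = |F_0| \cR_{N_n}$.
Since $|\cR_i - \cR_j| \le |i-j|$, it follows that
\begin{equation}\label{rhoR}
\max_{k \le n} \left| \rho_k - |F_0| \cR_{\lfloor \mu k \rfloor} \right| = O(\sqrt n) \quad \textup{in } L^q(P^o).
\end{equation}
If $d \ge 2$, then $\rho_n$ is almost additive.
Indeed, the error in Definition \ref{aa} is $|F_0|$ times the number of sets $K_z$ met by both pieces of the walk.
So Lemma \ref{inter} applies with the kernel $1\{\dist(x,y) \le \diam(K_0)\}$.

\subsection{A second moment at a geometric time}

Recall $\lambda$, $\zeta$, $g$ and $\kappa$ from Section 2.
For a finite nonempty set $A$ let
\[ h_A(x) = P^x(H_A \le \zeta), \qquad e_A(x) = 1_A(x) P^x(T_A > \zeta), \qquad \kappa_A = \sum_x e_A(x). \]
The last exit decomposition gives $h_A(x) = \sum_a g(x,a) e_A(a)$.
Define
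\[ I_A = 1\{H_A \le \zeta\}, \qquad L_A = \sum_{k=0}^{\zeta} e_A(S_k), \qquad Y_A = I_A - L_A. \]
Thus $Y_A$ has mean zero from every starting point.
Subtracting occupation times from hitting indicators is in the spirit of the expansions of the range in \cite{Le86, BR}.

Write $Q[\,\cdot\,] = \lambda \sum_{u \in V} E^u[\,\cdot\,]$.
Then $Q[I_A] = \kappa_A$, so $\kappa_A$ is monotone and subadditive in $A$.
In particular $\kappa \le \kappa_A \le |A|\kappa$.

The next lemma is the key estimate.
The terms of first and second order in $g$ cancel, and the oscillation of $g$ enters only through its square.

\begin{Lem}\label{two}
Let $A, B$ be finite nonempty sets, and let $t, \delta \in [0,1/\kappa]$ satisfy $|g(a,b) - t| \le \delta$ for all $a \in A$, $b \in B$.
Then, with an absolute constant,
\[ \left| Q[Y_A Y_B] - 2\kappa_A^2 \kappa_B^2 t^3 \right| \lesssim (|A|+|B|)^5 \left( \kappa^5 t^4 + \delta^2 + 1\{A \cap B \ne \emptyset\} \right). \]
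\end{Lem}

\begin{proof}
We write $\nu(f) = \sum_x \nu(x) f(x)$.
We have $Q[L_A^2] \le 2e_A(h_A) = 2\kappa_A$, so $Q[Y_A^2] \le 3|A|$.
Also $\kappa_A^2 \kappa_B^2 t^3 \le |A|^2 |B|^2$.
By the Cauchy--Schwarz inequality, this settles the case $A \cap B \ne \emptyset$.

Let $A$ and $B$ be disjoint, and put $\mathcal{E} = e_A(h_B) = e_B(h_A)$.
Then
\[ Q[I_A I_B] = \kappa_A + \kappa_B - \kappa_{A \cup B}, \qquad Q[L_A L_B] = 2\mathcal{E}. \]
By reversibility and $\lambda s^k = P(\zeta = k)$, under $Q$ the reversed past and the future at a visit to $b$ are two independent killed walks from $b$.
Hence
\[ Q[I_A L_B] = e_B\left(1 - (1-h_A)^2\right) = 2\mathcal{E} - e_B(h_A^2), \]
and therefore
\begin{equation}\label{QYY}
Q[Y_A Y_B] = \kappa_A + \kappa_B - \kappa_{A \cup B} - 2\mathcal{E} + e_B(h_A^2) + e_A(h_B^2).
\end{equation}

For $x \in V$ and $b, b' \in B$ let
\[ \Pi_B(x,b) = P^x(H_B \le \zeta, S_{H_B} = b), \qquad \Lambda(b,b') = P^b(T_B \le \zeta, S_{T_B} = b'), \]
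and define $\Pi_A$ in the same way.
The matrix $\Lambda$ is symmetric, $e_B = (\mathrm{Id} - \Lambda)1$, and the restriction of $g$ to $B \times B$ is $(\mathrm{Id} - \Lambda)^{-1}$.
For a finite measure $\nu$, the strong Markov property shows that $\nu\Pi_B$ has the same $g$-potential as $\nu$ on $B$.
It is the only measure on $B$ with this property.
In particular $e_A \Pi_B = (\mathrm{Id} - \Lambda)(h_A|_B)$, so
\begin{equation}\label{dir}
e_A\Pi_B(h_A) - e_B(h_A^2) = \frac12 \sum_{b,b' \in B} \Lambda(b,b') \left(h_A(b) - h_A(b')\right)^2.
\end{equation}

Let $e'$ and $e''$ be the restrictions of $e_{A \cup B}$ to $A$ and to $B$.
The potential of $e_{A \cup B}$ is $1$ on $A \cup B$, so the same uniqueness gives
\[ e_A = e' + e''\Pi_A, \qquad e_B = e'' + e'\Pi_B. \]
Taking total masses, we get $\kappa_A + \kappa_B - \kappa_{A \cup B} = e''(h_A) + e'(h_B)$.
Substituting one identity into the other, we get $e'' = e_B - e_A\Pi_B + e''\Pi_A\Pi_B$.
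So the right side of \eqref{QYY} is the sum of
\begin{equation}\label{half}
e''(h_A) - \mathcal{E} + e_B(h_A^2) = e''\Pi_A\Pi_B(h_A) - \left( e_A\Pi_B(h_A) - e_B(h_A^2) \right)
\end{equation}
and the same expression with $A$ and $B$ exchanged.

By assumption, $|h_A - \kappa_A t| \le \kappa_A \delta$ on $B$ and $|h_B - \kappa_B t| \le \kappa_B \delta$ on $A$.
Hence \eqref{dir} lies between $0$ and $2|B|\kappa_A^2\delta^2$.
The rows of $\Pi_A$ and $\Pi_B$ have masses $h_A$ and $h_B$, and
\[ 0 \le \kappa_B - e''(1) = e'(h_B) \le \kappa_A\kappa_B(t+\delta). \]
It follows that
\[ \left| e''\Pi_A\Pi_B(h_A) - \kappa_A^2\kappa_B^2 t^3 \right| \le 3\kappa_A^2\kappa_B^2 \, \delta (t+\delta)^2 + \kappa_A^3\kappa_B^2 (t+\delta)^4. \]
Finally, $\kappa \le 1$ and $\kappa\delta \le 1$ imply
\[ \kappa^4 \delta (t+\delta)^2 \le \kappa^8 t^4 + 3\delta^2, \qquad \kappa^5 (t+\delta)^4 \le 8\kappa^5 t^4 + 8\delta^2. \]
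So \eqref{half} equals $\kappa_A^2\kappa_B^2 t^3$ up to the stated error.
\end{proof}

We need no pointwise estimate on the gradient of $g$; its Dirichlet energy is enough.
For $k \ge 1$ put
\[ \delta_k(x,y) = \max\left\{ |g(x',y') - g(x,y)| : x' \in B(x,k), \ y' \in B(y,k) \right\} \le 1/\kappa. \]

\begin{Lem}\label{energy}
Uniformly in $\lambda$, $x$ and $k$, we have $\sum_y \delta_k(x,y)^2 \lesssim k^7/\kappa$.
\end{Lem}

\begin{proof}
Let $f(x,y) = \sum_{x' \sim x} (g(x',y) - g(x,y))^2$.
Let $P$ be the transition operator and $g_y = g(\cdot,y)$.
Then $(\lambda \, \mathrm{Id} + s(\mathrm{Id} - P)) g_y = 1_{\{y\}}$ and $s \ge 1/2$.
Taking the $\ell^2$ inner product with $g_y$, we get
\[ \sum_x f(x,y) = 2\Delta \, (g_y, (\mathrm{Id} - P) g_y) \le 4\Delta/\kappa. \]
By \eqref{mtp}, also $\sum_y f(x,y) \le 4\Delta/\kappa$.
Moving one coordinate at a time along geodesics, we have
\[ \delta_k(x,y)^2 \le 2k \sum_{x' \in B(x,k)} \sum_{y' \in B(y,k)} \left( f(x',y') + f(y',x') \right). \]
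Sum over $y$ and use $|B(o,k)| \lesssim k^3$.
\end{proof}

Define
\[ \beta_\lambda = \frac{\Ep[\kappa_{C_o}^2]}{\kappa_{K_0}^2}, \qquad \alpha_\lambda = \Ep\left[|C_o| e_{C_o}(o)\right] - \beta_\lambda \kappa_{K_0}. \]
Both are bounded uniformly in $\lambda$, since $\kappa_{C_o} \le |C_o| \kappa_{K_0}$.
The number $\beta_\lambda$ is chosen to cancel the cubic term of Lemma \ref{two} in mean.

\begin{Prop}\label{key}
For $n \ge 2$,
\[ \left\| U_n - \beta_{1/n} \, \rho_n - \alpha_{1/n} \, n \right\|_2 \lesssim \begin{cases} \sqrt n, & d = 3, \\ n/(\log n)^{9/4}, & d = 2. \end{cases} \]
\end{Prop}

\begin{proof}
Fix $\lambda = 1/n$, and put $X_m = U_m - \beta_\lambda \rho_m - \alpha_\lambda m$ for $m \ge 0$.
Let
\[ \varepsilon_n^2 = n \Big( \kappa^5 \sum_y g(o,y)^4 + \frac{1}{\kappa} \Big). \]
By \eqref{hk} and Minkowski's inequality, the $\ell^4$ norm of $g(o,\cdot)$ is at most a constant times $\sum_k s^k (1+k)^{-3d/8}$.
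This is $O(1)$ if $d = 3$ and $O(n^{1/4})$ if $d = 2$.
Hence
\begin{equation}\label{eps}
\varepsilon_n \lesssim \sqrt n \ \ (d = 3), \qquad \varepsilon_n \lesssim n/(\log n)^{5/2} \ \ (d = 2).
\end{equation}
We also note that if $|\psi_1(A)|, |\psi_2(A)| \le |A|^2$ for all finite $A$, then
\begin{equation}\label{cov}
|\cov(\psi_1(C_x), \psi_2(C_y))| \lesssim e^{-c\, \dist(x,y)}.
\end{equation}
Indeed, the two variables become independent when each is set to zero on the event that its cluster has more than $\dist(x,y)/3$ vertices.
The exponential tail of $|C_o|$ bounds the effect of this truncation.

{\it Step 1.}
Let $\eta_x = Y_{C_x} - \beta_\lambda Y_{K(x)}$.
We claim that $\|\sum_x \eta_x\|_2 \lesssim \varepsilon_n$.
We have $\sum_x |\eta_x| \lesssim \sum_{k \le \zeta} |C_{S_k}| \in L^2$, so the sums below converge absolutely.
Applying \eqref{mtp2} to $f(u,x) = \sum_y \tE^u[\eta_x \eta_y]$, we get
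\begin{equation}\label{root}
\sum_{u \in F_0} \tE^u\Big[ \Big( \sum_x \eta_x \Big)^2 \Big] = n \sum_{x \in F_0} \sum_{y \in V} \Ep\big[ Q[\eta_x \eta_y] \big].
\end{equation}

Fix $x, y$ and let $r = \max\{|C_x|, |C_y|, |F_0|, \diam(F_0)\}$.
Then $\Pp(r = k) \lesssim e^{-ck}$.
The sets $C_x$ and $K(x)$ lie in $B(x,r)$ and have at most $r$ points, and likewise for $y$.
Apply Lemma \ref{two} to the four terms of $\eta_x \eta_y$, with $t = g(x,y)$ and $\delta = \delta_r(x,y)$.
The main terms add up to
\[ 2g(x,y)^3 \left( \kappa_{C_x}^2 - \beta_\lambda \kappa_{K_0}^2 \right) \left( \kappa_{C_y}^2 - \beta_\lambda \kappa_{K_0}^2 \right). \]
By the choice of $\beta_\lambda$, the mean of this expression is $2g(x,y)^3 \cov(\kappa_{C_x}^2, \kappa_{C_y}^2)$.
By \eqref{cov} for $\psi_i(A) = (\kappa_A/\kappa)^2$, and since $\kappa^4 g^3 \le 1$, this mean is $O(e^{-c\,\dist(x,y)})$.
Its sum over $y$ is $O(1)$.
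The mean errors, summed over $y$, are at most a constant times
\[ \sum_{k \ge 1} e^{-ck} k^5 \sum_y \left( \kappa^5 g(x,y)^4 + \delta_k(x,y)^2 + 1\{\dist(x,y) \le 2k\} \right). \]
By Lemma \ref{energy} this is $O(\varepsilon_n^2/n)$.
Every $\Gamma$-orbit meets $F_0$, so \eqref{root} proves the claim.

{\it Step 2.}
We claim that $\|X_\zeta\|_2 \lesssim \varepsilon_n$.
Since $e_{K_z}$ is constant on $K_z$, for $w \in V$ we have
\[ \sum_x e_{C_x}(w) = |C_w| e_{C_w}(w) =: \psi(w), \qquad \sum_x e_{K(x)}(w) = \frac{\kappa_{K_0}}{\mu} 1_M(w). \]
Therefore
\[ X_\zeta = \alpha_\lambda + \sum_x \eta_x + \sum_{k=0}^\zeta \big( \psi(S_k) - \Ep[\psi(o)] \big) - \frac{\beta_\lambda \kappa_{K_0}}{\mu} \sum_{k=0}^\zeta \left( 1_M(S_k) - \mu \right). \]
The last sum has norm $O(\sqrt n)$ by \eqref{clock}.
By \eqref{cov}, the second moment of the middle sum under $\tP^u$ is at most
\[ 2\sum_{w,w'} g(u,w) \, g(w,w') \, |\cov(\psi(w), \psi(w'))| \lesssim n/\kappa. \]
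With Step 1, this proves the claim.

{\it Step 3.}
We pass to a fixed time.
Since $P(\zeta = m) \ge 1/(16n)$ for $m \le 2n$,
\[ \sum_{m \le 2n} \|X_m\|_2^2 \le \sum_{u \in F_0} \sum_{m \le 2n} \tE^u[X_m^2] \lesssim n \varepsilon_n^2. \]
The process $X$ is almost additive with constants independent of $\lambda$.
By \eqref{incr},
\[ \|X_n\|_2 \le \|X_{n+m}\|_2 + \|X_m\|_2 + O(\sqrt{b_n b_m}). \]
Average this over $1 \le m \le \ell$, where $\ell \le n$.
The Cauchy--Schwarz inequality gives
\[ \|X_n\|_2 \lesssim \sqrt{n/\ell} \; \varepsilon_n + \sqrt{b_n b_\ell}. \]
Take $\ell = n$ if $d = 3$ and $\ell \simeq n/\sqrt{\log n}$ if $d = 2$, and use \eqref{eps}.
\end{proof}


\section{Three-dimensional graphs}

Let $d = 3$.
We strengthen Proposition \ref{key} to a maximal inequality in every $L^q$.
Put
\[ \Xi_n = \frac{|F_0|}{\ca(K_0)^2} \cen{\cR_{\lfloor \mu n \rfloor}}. \]
This process depends on neither $\omega$ nor $p$.

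\begin{Prop}\label{max}
We have $\max_{k \le n} |U_k - c_p k - m_p \Xi_k| = O(\sqrt n)$ in $L^q(\tP^o)$ for all $q$.
Consequently, for every $\epsilon > 0$,
\begin{equation}\label{as3}
U_n - c_p n = m_p \Xi_n + o(\sqrt n (\log n)^\epsilon) \quad \textup{a.s.}
\end{equation}
\end{Prop}

\begin{proof}
For $a \in A$, \eqref{hk} gives
\[ 0 \le e_A(a) - P^a(T_A = \infty) \le \sum_{k \ge 1} \min\{1, \lambda k\} P^a(S_k \in A) \lesssim |A| \sqrt\lambda. \]
So $\beta_\lambda = \beta + O(\sqrt\lambda)$ and $\alpha_\lambda = \alpha + O(\sqrt\lambda)$, where $\beta = m_p/\ca(K_0)^2$ and $\alpha = c_p - \beta \, \ca(K_0)$.
Let $X_n = U_n - \beta\rho_n - \alpha n$.
Since $\rho_n \lesssim n$, Proposition \ref{key} gives $\|X_n\|_2 \lesssim \sqrt n$.
By Lemma \ref{boot}, $\|X_n\|_q \lesssim \sqrt n$ for all $q$.

By \eqref{incr}, $\|X_{k+m} - X_k\|_q \lesssim (nm)^{1/4}$ whenever $k + m \le n$.
For $n = 2^l$ and $q > 4$, dyadic chaining yields
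\[ \Big\| \max_{k \le n} |X_k - X_0| \Big\|_q \le \sum_{i=0}^{l} \Big\| \max_{j < 2^i} \left| X_{(j+1)2^{l-i}} - X_{j2^{l-i}} \right| \Big\|_q \lesssim \sum_{i=0}^l 2^{i/q - i/4} \sqrt n \lesssim \sqrt n. \]
Replace $\rho_k$ by $|F_0| \cR_{\lfloor \mu k \rfloor}$ using \eqref{rhoR}, subtract the means, and apply Lemma \ref{mom} (ii).
This gives the first assertion.
Markov's inequality with $q > 1/\epsilon$ and the Borel--Cantelli lemma along $n = 2^l$ give \eqref{as3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
Apply Proposition \ref{max} with the parameters $p$ and $0$, note that $m_0 = c_0^2$, and eliminate $\Xi_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $d = 3$]
Apply Theorem \ref{known} (iii) with $j = \lfloor \mu n \rfloor$.
Then $j \log j = \mu n \log n + O(n)$.
For fixed $C$, consider the largest oscillation of $W$ over subintervals of $[0, Cl2^l]$ of length $C2^l$.
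It exceeds $2^{l/2} l^{1/4}$ with probability $O(l e^{-c\sqrt l})$, which is summable in $l$.
Hence
\[ W(j \log j) = W(\mu n \log n) + O(\sqrt n (\log n)^{1/4}) \quad \textup{a.s.} \]
The escape probability of $Z$ is $\theta = P^o(T_{K_0} = \infty) = \ca(K_0)/|K_0|$, and so
\[ \frac{|F_0|}{\ca(K_0)^2} \, \sigma_Z \sqrt\mu = \frac{1}{\sqrt 2 \, \pi |F_0| \mu^{3/2} \sqrt{\det\Sigma}} = \frac{1}{\sqrt 2 \, \pi v_G}. \]
Now \eqref{as3} gives (i) and (v), with the Brownian motion $\mu^{-1/2} W(\mu \, \cdot)$.

Assertion (iv) and the convergence in law in (ii) follow from (i).
Proposition \ref{max} and Theorem \ref{known} (iii) give $\|U_n - c_p n\|_2 \lesssim \sqrt{n \log (n+1)}$.
Lemma \ref{boot} extends this to every $L^q$, so all moments converge.
Finally, $\Xi_n$ is a function of the walk alone.
Hence (iii) follows from (ii), \eqref{as3} and Fubini's theorem.
\end{proof}


\section{Two- and one-dimensional graphs}

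We now turn to recurrent graphs.

\begin{proof}[Proof of Theorem \ref{rec} (i)]
For a finite set $A$ and $a_0 \in A$,
\[ 1 = \sum_{a \in A} g(a_0,a) e_A(a) \ge \frac{\kappa_A}{\kappa} \min_{a \in A} P^{a_0}(H_a \le \zeta). \]
By recurrence the minimum tends to $1$ as $\lambda \to 0$.
Since $1 \le \kappa_A/\kappa \le |A|$, we get $\kappa_A/\kappa \to 1$, and then $\beta_\lambda \to 1$ by dominated convergence.

By Proposition \ref{key}, $\cen{U_n} = \beta_{1/n} \cen{\rho_n} + o(b_n)$ in $L^2(\tP^o)$.
Lemma \ref{mom} then shows that $\cen{\rho_n} = O(b_n)$ in $L^2(\tP^o)$.
With \eqref{rhoR}, we obtain
\begin{equation}\label{2d}
\cen{U_n} = |F_0| \cen{\cR_{\lfloor \mu n \rfloor}} + o(b_n) \quad \textup{in } L^2(\tP^o).
\end{equation}
Since $|F_0| \mu \sqrt{\det\Sigma} = v_G$, Theorem \ref{known} (ii) gives the convergence in law.
The moments converge by Lemma \ref{mom}.
Subtracting from \eqref{2d} the same relation for $p = 0$ gives the bound on $\va(U_n - R_n)$.
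\end{proof}

\begin{proof}[Proof of Theorem \ref{rec} (ii)]
By \eqref{hit}, $E^o[R_n] \lesssim \kappa/\lambda \lesssim \sqrt n$.
By \eqref{perm}, $E^o[R_n^q] \le q! \, E^o[R_n]^q$.
Conditioning on the walk and using Minkowski's inequality, we get $\|U_n\|_q \lesssim \|R_n\|_q \lesssim \sqrt n$.
It therefore suffices to prove the convergence in law.

Let $\partial_n$ be the set of vertices of $S[0,n]$ with a neighbor outside $S[0,n]$.
On every recurrent vertex-transitive graph, $E^o|\partial_n| = o(E^o[R_n])$ by \cite[Lemma 3.2]{O}.
We have $0 \le U_n - R_n \le \sum_{x \in \partial_n} |C_x|$.
Moreover, only those $F_z$ which contain both visited and unvisited vertices contribute to $R_n - \rho_n$.
Each of them lies within a bounded distance of $\partial_n$, so $|R_n - \rho_n| \lesssim |\partial_n|$.
Thus $\tE^o|U_n - \rho_n| = o(\sqrt n)$.

By \eqref{clock}, for each $\epsilon \in (0,\mu)$ and with probability tending to one,
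\[ \cR_{\lfloor (\mu-\epsilon) n \rfloor} \le \rho_n/|F_0| \le \cR_{\lfloor (\mu+\epsilon) n \rfloor}. \]
Apply Theorem \ref{known} (i) and let $\epsilon \to 0$.
\end{proof}


\section{Divergence of $c_p$}

In this section $G$ is transient and constants do not depend on $p$.
Let $g_0(x,y) = \sum_k P^x(S_k = y)$, and let $\varrho = \sup\{\dist(o,x) : x \in C_o\}$.
We use two classical bounds at the critical point:
\begin{equation}\label{mag}
\limsup_{h \downarrow 0} h^{-1/2} \, \mathbb{E}_{p_T}\left[1 - e^{-h|C_o|}\right] > 0,
\end{equation}
\begin{equation}\label{ham}
\sum_{x : \dist(o,x) = r} \mathbb{P}_{p_T}(x \in C_o) \ge 1/\Delta, \quad r \ge 1.
\end{equation}
The first is due to Aizenman--Barsky \cite{AB}; see \cite{AV} for vertex-transitive graphs.
The second goes back to Hammersley; it is the inequality $\varphi_{p_c}(S) \ge 1$ of \cite{DT} for $S = B(o,r)$.
Both are trivial if $p_T = 1$.

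\begin{proof}[Proof of Theorem \ref{crit}]
The probabilities $\Pp(|C_o| \ge k)$ and $\Pp(\varrho \ge r)$ are continuous and nondecreasing in $p$.
We may therefore let $p \uparrow p_T$ in the lower bounds below, by monotone convergence.

Let $d \ge 4$.
For a finite set $A$, \eqref{hk} gives
\[ \sup_x \sum_{y \in A} g_0(x,y) \lesssim \sum_{k \ge 0} \min\{1, |A|(1+k)^{-2}\} \lesssim |A|^{1/2}. \]
By the strong Markov property, $\sum_{k \le n} P^o(S_k \in A) \lesssim |A|^{1/2} P^o(H_A \le n)$.
Multiply by $|A|^{1/2}$, sum over the open clusters $A$, and take the mean.
This gives $(n+1) \Ep[|C_o|^{1/2}] \lesssim \tE^o[U_n]$, so
\[ \Ep\left[|C_o|^{1/2}\right] \lesssim c_p, \quad p < p_T. \]
Now $h^{-1/2}(1 - e^{-h|C_o|}) \le |C_o|^{1/2}$.
If $\mathbb{E}_{p_T}[|C_o|^{1/2}]$ were finite, dominated convergence would contradict \eqref{mag}.
Hence $c_p \to \infty$.

Let $d = 3$.
By \eqref{mtp}, $c_p = \Ep[\ca(C_o)]$.
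The Gaussian upper bound gives $g_0(x,y) \lesssim 1/(1 + \dist(x,y))$.
The cluster $C_o$ contains a set $A = \{x_0, \dots, x_\varrho\}$ with $\dist(o,x_i) = i$, and then $\dist(x_i,x_j) \ge |i-j|$.
By the last exit decomposition,
\[ \varrho + 1 = \sum_{x,y \in A} g_0(x,y) P^y(T_A = \infty) \lesssim \ca(A) \log(\varrho+2). \]
Capacity is monotone, and $\sum_{r=1}^{\varrho} 1/\log(r+2) \lesssim (\varrho+1)/\log(\varrho+2)$.
Therefore
\begin{equation}\label{cp3}
\sum_{r \ge 1} \frac{\Pp(\varrho \ge r)}{\log(r+2)} \lesssim c_p, \quad p < p_T.
\end{equation}
If $\dist(o,x) > 2r$, then $\Pp(x \in C_o) \le \Pp(\varrho \ge r)^2$, because $B(o,r)$ and $B(x,r)$ are disjoint.
Summing \eqref{ham} over the radii in $(2r,3r]$, we get $r \lesssim r^3 \, \mathbb{P}_{p_T}(\varrho \ge r)^2$.
So $\mathbb{P}_{p_T}(\varrho \ge r) \ge c/r$, and the series in \eqref{cp3} diverges at $p_T$.
Hence $c_p \to \infty$.

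Finally, let $p \ge p_T$.
The monotone coupling and \eqref{LLN} give $\liminf_n U_n/n \ge c_{p'}$ a.s.\ for every $p' < p_T$.
Letting $p' \uparrow p_T$ proves the last assertion.
\end{proof}


\begin{thebibliography}{MSS21}
\bibitem[AB87]{AB} M. Aizenman and D. J. Barsky, Sharpness of the phase transition in percolation models, {\it Comm. Math. Phys.} 108 (1987) 489--526.
\bibitem[AV08]{AV} T. Antunovi\'c and I. Veseli\'c, Sharpness of the phase transition and exponential decay of the subcritical cluster size for percolation on quasi-transitive graphs, {\it J. Stat. Phys.} 130 (2008) 983--1009.
\bibitem[AS17]{AS} A. Asselah and B. Schapira, Boundary of the range of transient random walk, {\it Probab. Theory Related Fields} 168 (2017) 691--719.
\bibitem[ASS18]{ASS} A. Asselah, B. Schapira and P. Sousi, Capacity of the range of random walk on $\Z^d$, {\it Trans. Amer. Math. Soc.} 370 (2018) 7627--7645.
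\bibitem[BK02]{BK} R. F. Bass and T. Kumagai, Laws of the iterated logarithm for the range of random walks in two and three dimensions, {\it Ann. Probab.} 30 (2002) 1369--1396.
\bibitem[BR05]{BR} R. F. Bass and J. Rosen, An almost sure invariance principle for the range of planar random walks, {\it Ann. Probab.} 33 (2005) 1856--1885.
\bibitem[BS02]{BS} E. Bolthausen and A.-S. Sznitman, On the static and dynamic points of view for certain random walks in random environment, {\it Methods Appl. Anal.} 9 (2002) 345--375.
\bibitem[C10]{C} X. Chen, {\it Random walk intersections: large deviations and related topics}, Mathematical Surveys and Monographs 157, Amer. Math. Soc., 2010.
\bibitem[CSS19]{CSS} W. Cygan, N. Sandri\'c and S. \v{S}ebek, Invariance principle for the capacity and the cardinality of the range of stable random walks, arXiv:1910.09831.
\bibitem[DT16]{DT} H. Duminil-Copin and V. Tassion, A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model, {\it Comm. Math. Phys.} 343 (2016) 725--745.
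\bibitem[G20]{Gi} L. A. Gilch, Range of random walks on free products, arXiv:2009.04520.
\bibitem[H98]{H} Y. Hamana, An almost sure invariance principle for the range of random walks, {\it Stochastic Process. Appl.} 78 (1998) 131--143.
\bibitem[JO68]{JO} N. C. Jain and S. Orey, On the range of random walk, {\it Israel J. Math.} 6 (1968) 373--380.
\bibitem[JP71]{JP71} N. C. Jain and W. E. Pruitt, The range of transient random walk, {\it J. Analyse Math.} 24 (1971) 369--393.
\bibitem[JP72]{JP72} N. C. Jain and W. E. Pruitt, The range of random walk, {\it Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, Vol. III, 31--50, Univ. California Press, 1972.
\bibitem[Le86]{Le86} J.-F. Le Gall, Propri\'et\'es d'intersection des marches al\'eatoires I, {\it Comm. Math. Phys.} 104 (1986) 471--507.
\bibitem[Le88]{Le88} J.-F. Le Gall, Fluctuation results for the Wiener sausage, {\it Ann. Probab.} 16 (1988) 991--1018.
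\bibitem[LP16]{LP} R. Lyons and Y. Peres, {\it Probability on trees and networks}, Cambridge University Press, 2016.
\bibitem[MSS21]{MSS} R. Mrazovi\'c, N. Sandri\'c and S. \v{S}ebek, Capacity of the range of random walks on groups, arXiv:2103.04588.
\bibitem[O16]{O} K. Okamura, Unions of random walk and percolation on infinite graphs, arXiv:1611.04095.
\bibitem[S85]{Sa} A. I. Sakhanenko, Estimates in an invariance principle, in {\it Limit theorems of probability theory}, Trudy Inst. Mat. 5, 27--44, Nauka, Novosibirsk, 1985.
\bibitem[TT19]{TT} R. Tessera and M. C. H. Tointon, A finitary structure theorem for vertex-transitive graphs of polynomial growth, arXiv:1908.06044.
\bibitem[T85]{T} V. I. Trofimov, Graphs with polynomial growth, {\it Math. USSR-Sb.} 51 (1985) 405--417.
\bibitem[W00]{W} W. Woess, {\it Random walks on infinite graphs and groups}, Cambridge University Press, 2000.
\end{thebibliography}

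\end{document}
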